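\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\pr}[1]{\langle #1\rangle}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\wid}{width}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\sr}{sr}

\begin{document}

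\title{Incidences, tilings, and areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fomin and Pylyavskyy suggested that every incidence theorem, in its generic form, is a special case of their master theorem on tiled surfaces. The known counterexamples fail over some commutative ring, and K\"uhne and Larson left open the case of theorems valid over all commutative rings. We settle this case in the negative and show that no bounded number of tilings suffices. The theorem that two classical ways of turning an $n$-gon into a triangle of equal area agree requires at least $\lfloor n/3\rfloor$ tilings, even in general position and with arbitrarily many auxiliary points in any dimension. We also prove that the theorem generated by a triangulated surface of genus $g$ cannot be derived from tilings of smaller total genus. Both results come from a differential $2$-form attached to an incidence theorem.
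\end{abstract}

\section{Introduction}

Many incidence theorems of projective geometry are proved by multiplying several equations and cancelling common factors. Richter-Gebert \cite{RG} organized such cancellations by triangulated surfaces. Fomin and Pylyavskyy \cite{FP} used quadrilateral tiles and obtained a \emph{master theorem}, which turns every tiling of a closed oriented surface into an incidence theorem. Having recovered a long list of classical results, they tentatively conjectured that \emph{every} theorem of linear incidence geometry, taken in generic form, is a special case of it. Pappus' theorem comes from a torus and already characterizes the planes over fields, so the point of the conjecture is that one surface should do the whole job.

Earlier negative results are of two kinds. Barali\'c et al.\ \cite{Baralic} found theorems beyond the reach of one particular formal system. The other counterexamples rely on a change of the ground ring. Pylyavskyy and Skopenkov \cite{PS} gave theorems over $\CC$ and $\RR$ that have no tiling proof because they fail over another field. K\"uhne and Larson \cite{KL} gave one that holds over all fields but fails over a ring with nilpotents. They called a theorem \emph{absolute} if it holds over all commutative rings, and left open whether every absolute theorem is an instance of the master theorem. As for the topology of the surface, skew fields separate the sphere from the surfaces of positive genus \cite{PS,Izosimov}, but they do not separate the latter from each other.

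In this paper we answer the question of K\"uhne and Larson, and we show that the genus can be read off from the theorem. Our counterexamples are ruler constructions in general position, so neither extra genericity assumptions nor restrictions on the ground ring remove them. The method is to make the coordinates slightly noncommutative and to measure by how much the conclusion fails. The answer is a differential $2$-form. For one tiling, this form is proportional to a closed one. For a general theorem, it is not.

\subsection{Quick Start}

The area of a polygon does not change when a vertex slides parallel to the line through its two neighbors (Euclid, I.37). Repeated slides turn a polygon into a triangle. Doing this from the two ends of a side gives an incidence theorem, because parallel lines are lines that meet at infinity.

\begin{example}[Quadrature theorem]\label{ex-quad}
(See Figure~\ref{fig-quad}.) Let $A_1,\dots,A_n$, where $n\ge4$, be points of the affine plane, no three collinear. Put $B_2:=A_2$ and $C_{n-1}:=A_{n-1}$. Construct successively
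\begin{align*}
B_i&\in A_1A_2 &&\text{with } A_iB_i\parallel B_{i-1}A_{i+1}, && i=3,\dots,n-1;\\
C_i&\in A_{n-1}A_n &&\text{with } A_iC_i\parallel A_{i-1}C_{i+1}, && i=n-2,\dots,2.
\end{align*}
Then $C_2$ lies on the line through $B_{n-1}$ parallel to $A_1A_n$.
\end{example}

\begin{proof}
Consider the doubled area $\sum_j\det(X_j,X_{j+1})$ of a closed polygon. Let $X$ be a vertex with predecessor $Y$ and successor $Y'$. The doubled area changes by
\begin{equation}\label{eq-area}
\begin{aligned}
\det(X'-X,\,Y'-Y)&\quad\text{if $X$ is moved to $X'$},\\
\det(Y'-Y,\,X-Y)&\quad\text{if $X$ is deleted}.
\end{aligned}
\end{equation}
In the polygon $A_1B_{i-1}A_i\dots A_n$, move $A_i$ to $B_i$ and then delete $B_{i-1}$. Both changes vanish. Hence the triangle $A_1B_{n-1}A_n$ has the same area as $A_1\dots A_n$. By symmetry, so does $A_1C_2A_n$. Therefore $\det(C_2-B_{n-1},A_n-A_1)=0$.
\end{proof}

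\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=0.7,font=\small]
\coordinate (A1) at (0,2); \coordinate (A2) at (0,3); \coordinate (A3) at (1.5,3.5);
\coordinate (A4) at (4,2); \coordinate (A5) at (4.5,0); \coordinate (A6) at (3,0);
\coordinate (B3) at (0,3.875); \coordinate (B4) at (0,5.444); \coordinate (B5) at (0,8.167);
\coordinate (C4) at (5.714,0); \coordinate (C3) at (8.167,0); \coordinate (C2) at (12.25,0);
\filldraw[fill=gray!15,thick] (A1)--(A2)--(A3)--(A4)--(A5)--(A6)--cycle;
\draw (A1)--(B5) (A6)--(C2);
\draw[blue] (A3)--(B3) (A4)--(B4) (A5)--(B5);
\draw[blue,dashed] (A2)--(A4) (B3)--(A5) (B4)--(A6);
\draw[green!50!black] (A4)--(C4) (A3)--(C3) (A2)--(C2);
\draw[green!50!black,dashed] (A5)--(A3) (C4)--(A2) (C3)--(A1);
\draw[red,very thick] (A1)--(A6) (B5)--(C2);
\foreach \p/\l/\w in {A1/A_1/left,A2/A_2/left,A3/A_3/above,A4/A_4/above right,A5/A_5/below,A6/A_6/below,B3/B_3/left,B4/B_4/left,B5/B_5/left,C4/C_4/below,C3/C_3/below,C2/C_2/below}
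 {\fill (\p) circle (2.2pt); \node[\w] at (\p) {$\l$};}
\end{tikzpicture}
\caption{The quadrature theorem for $n=6$. Each solid blue or green segment is parallel to a dashed one by construction. The conclusion is that the red lines are parallel.}
\label{fig-quad}
\end{figure}

For $n=4$, this is Pappus' theorem for the hexagon $A_1A_3B_3C_2A_2A_4$, so it comes from a torus. For $n=6$, we shall see that it comes from no tiling at all.

\subsection{Contributions}

We study \emph{derivations} of incidence theorems (Definition~\ref{def-derivation}). A derivation may add auxiliary points and hyperplanes in a space of any dimension, use the incidence axioms, and apply the master theorem repeatedly. Its tilings may be of any size, and may be surfaces or the more general complexes of \cite{PS}. Tilings of genus zero, in particular all uses of Desargues' theorem, are free of charge. The results below hold over both $\RR$ and $\CC$.

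\begin{theorem}\label{th-quad}
The quadrature theorem is absolute. Every derivation of a generic instance of it uses at least $\lfloor n/3\rfloor$ tilings of positive genus. In particular, for $n\ge6$ it is not an instance of the master theorem.
\end{theorem}

\begin{theorem}\label{th-genus}
Consider the incidence theorem generated by a triangulated closed connected orientable surface of genus $g$. In every derivation of a generic instance of it, the genera of the tilings add up to at least $g$.
\end{theorem}

We obtain an infinite hierarchy of theorems, according to the tilings needed besides spheres:
\[
\boxed{\text{none}}\subsetneq
\boxed{\text{one, genus}\le1}\subsetneq
\boxed{\text{one, genus}\le2}\subsetneq\dots\subsetneq
\boxed{\text{one}}\subsetneq
\boxed{\text{two}}\subsetneq
\boxed{\text{three}}\subsetneq\cdots
\]
The examples are the following, with the reason for each lower bound in parentheses.
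\begin{description}
\item[Example~\ref{ex-surface}:] a theorem that needs total genus exactly $g$ (its form has rank $2g$).
\item[Example~\ref{ex-chain}:] a theorem that needs exactly $k$ tilings (the differential of its form is a sum of $k$ independent volume forms).
\item[Example~\ref{ex-quad}:] a classical theorem that needs at least $\lfloor n/3\rfloor$ tilings (its form is not a combination of fewer closed forms).
\end{description}
The bounds persist if one may also pass to degenerate cases of derived ruler theorems, in which the tilings themselves break down (Proposition~\ref{p-special}).

In a derivation, as in \cite{FP}, tilings are labeled by actual points and hyperplanes. The system of \cite[Definitions~2.9--2.12]{PS} also admits arguments by contradiction, where tilings are drawn on incidence patterns having no realization. Such arguments, and with them \cite[Problem~3.5]{PS}, are not addressed here.

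\subsection{Organization of the paper}

Section~\ref{sec-found} defines ruler theorems and derivations. Section~\ref{sec-nc} constructs the form of a theorem and relates it to tilings. Section~\ref{sec-geom} computes the forms of the examples and proves the theorems above. Two algebraic lemmas are proved in Appendix~\ref{sec-app}.

Several ingredients are borrowed. Noncommutative holonomy on a tiling appears in \cite[Section~5]{PS} and \cite{Izosimov}. Our ring is a truncation of the algebra of even forms with the Fedosov product; see \cite{FS,Kapranov}. Stresses of configurations come from projective rigidity \cite{Berman}. The number of uses of commutativity in proofs of polynomial identities was studied by Hrube\v{s} \cite{Hrubes}; Theorem~\ref{th-genus} is a geometric result of that kind. Theorem~\ref{th-quad} needs a different count, since one tiling can use commutativity arbitrarily often. Here we adapt Tao's slice rank \cite{Tao} to alternating forms.

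We use the K\"ahler differentials of $\CC$ over $\QQ$. Thus $\Omega^1$ is the complex vector space generated by symbols $da$, for $a\in\CC$, subject to $d(a+b)=da+db$ and $d(ab)=a\,db+b\,da$. Its exterior powers $\Omega^k$ carry the usual differential $d$. We write $\dlog a:=da/a$. If $(t_i)$ is a transcendence basis of $\CC$ over $\QQ$, then $(dt_i)$ is a basis of $\Omega^1$ \cite[Theorem~16.14]{Eisenbud}; we denote the dual functionals by $\partial/\partial t_i$. So algebraically independent numbers can be treated as independent variables. Algebraic independence is always meant over $\QQ$.

\section{Foundations}\label{sec-found}

\subsection{Incidence theorems}

We work in the complex projective space $P^d$, where $d\ge2$, and view real configurations as complex ones. Points are given by nonzero rows, hyperplanes by nonzero columns, and $P\in L$ means $\pr{P,L}:=\sum_rP_rL_r=0$. \emph{Independent} points or hyperplanes are linearly independent ones.

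\begin{definition}[Ruler theorem]
A \emph{ruler construction} is a finite sequence of names of points and hyperplanes, each required to be incident to at most $d$ specified earlier ones. These incidences are the \emph{hypotheses}. An \emph{instance} assigns points and hyperplanes of $P^d$ to the names so that the hypotheses hold and, for each name, the specified earlier objects are independent. A \emph{ruler theorem} is a ruler construction that has instances, together with one more incidence $P_0\in L_0$, the \emph{conclusion}, which holds in all of them.
\end{definition}

Instances are easy to parametrize. To get a point on $r$ given hyperplanes, complete their columns by $d-r$ columns of new variables and take the signed maximal minors. Hyperplanes are treated dually. All coordinates become integer polynomials in a parameter $t\in\CC^m$. The instances correspond to the \emph{admissible} $t$, for which no row or column vanishes. An instance is \emph{generic} if it comes from algebraically independent $t_1,\dots,t_m$. Almost all real or complex $t$ are such. A conclusion that holds on a dense set of parameters holds for all admissible ones.

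Example~\ref{ex-quad} is a ruler theorem: the line at infinity and $A_1,\dots,A_n$ are chosen freely, and everything else is a join or an intersection.

\subsection{Tiling proofs}

A \emph{configuration} is a finite indexed family of points and hyperplanes, called its \emph{members}. Different members may coincide in $P^d$. Following \cite{FP}, a \emph{tile} is a cyclic quadruple of members $(A,l,B,m)$, considered up to reversal, such that the points $A,B$ lie on neither of the hyperplanes $l,m$. It is \emph{coherent} if
\begin{equation}\label{eq-tile}
\pr{A,l}\,\pr{B,l}^{-1}\pr{B,m}\,\pr{A,m}^{-1}=1.
\end{equation}
Geometrically, this says that some line through $A$ and $B$ meets $l\cap m$.

\begin{definition}[Tiling]\label{def-tiling}
Let $\Sigma$ be a finite connected two-dimensional cell complex with quadrilateral faces, one of which is \emph{marked}. Let its vertices be labeled by members so that each edge joins a point to a hyperplane not containing it. Denote by $\Sigma^\circ$ the complement of the open marked face and by $\gamma$ the boundary loop of this face. We call $\Sigma$ a \emph{tiling} if $\gamma$ has finite order in $H_1(\Sigma^\circ;\ZZ)$. Equivalently,
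\begin{equation}\label{eq-genus}
\gamma^r=[\alpha_1,\beta_1]\cdots[\alpha_g,\beta_g]\quad\text{in }\pi_1(\Sigma^\circ)
\end{equation}
for some $r\ge1$, $g\ge0$, and loops $\alpha_i,\beta_i$. The least possible $g$ is the \emph{genus} of the tiling.
\end{definition}

A tiled closed orientable surface of genus $g$ satisfies \eqref{eq-genus} with $r=1$ and the standard generators.

A derivation keeps a list of \emph{recorded} incidences and coherent tiles. Only true statements may be recorded, but a true statement may be used only after it has been recorded. Open conditions (non-incidence, distinctness, independence) may be used whenever they are true.

\begin{definition}[Derivation]\label{def-derivation}
A \emph{derivation} of an instance of a ruler theorem starts from this instance with the hypotheses recorded. One may first enlarge the ambient space: pad all rows and columns with zeroes, add the new coordinate hyperplanes, and record that they contain all the points. Then one performs finitely many of the following steps in the resulting space $P^d$, until the conclusion is recorded.
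\begin{itemize}
\item[(A)] \emph{Auxiliary construction.} Add new members and record some incidences involving them, provided that the equations of these incidences have linearly independent differentials with respect to the new coordinates.
\item[(I)] \emph{Incidence axiom.} Let $P_1,\dots,P_r$ be independent points and $L_1,\dots,L_{d+1-r}$ be independent hyperplanes. If $P_i\in L_j$, $P\in L_j$, and $P_i\in L$ are recorded for all $i,j$, then record $P\in L$.
\item[(C)] \emph{Coherence.} Let $(A,l,B,m)$ be a tile. Suppose it is recorded that $A,B,Q$ lie on the same $d-1$ independent hyperplanes and that $Q\in l$. If $Q\in m$ is recorded, then record the tile. If the tile is recorded and $A\ne B$, then record $Q\in m$. The dual steps are allowed too. A tile in which a member is repeated may always be recorded.
\item[(M)] \emph{Master theorem.} If all unmarked tiles of a tiling are recorded and the marked tile is coherent, then record it.
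\end{itemize}
The \emph{total genus} of the derivation is the sum of the genera of the tilings used in steps (M).
\end{definition}

For an orientable surface, the marked tile in (M) is automatically coherent; this is the master theorem \cite[Theorem~2.6]{FP}. For other complexes we grant this check for free, which only strengthens the lower bounds. Our upper bounds use surfaces alone.

Step (A) includes choosing any point on independent hyperplanes, and the dual operation. It also includes nonlinear constructions, such as taking a simple fixed point of a projectivity. Some independence condition is necessary. Otherwise one could ``prove'' that two members coincide just by drawing two lines through both. Note that the auxiliary members and the tilings may depend on the instance in an arbitrary way.

\subsection{Basic examples}

A proof in the style of \cite{FP} is a derivation with one step (M). The same is true for triangles.

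\begin{example}[Triangular tilings]\label{ex-triangles}
Take an elementary surface-tiling or simplicial-complex proof over $\RR$ or $\CC$ \cite[Definitions~2.6 and~4.6]{PS}. Discard the edges lying in no face and keep the component of the marked face. Each face $f=abc$ carries a triangle $P_aP_bP_c$ with sides $L_{ab},L_{bc},L_{ca}$, and a line $L_f$ avoiding its vertices. Each edge carries a point $P_{ab}\in L_{ab}$ other than $P_a,P_b$. The incidences $P_{ab}\in L_f$, for $ab\subset f$, are hypotheses, except for one, which is the conclusion.

Draw an auxiliary line $m_{ab}\ne L_{ab}$ through each $P_{ab}$. Label the midpoint of $ab$ by $m_{ab}$ and the center of $f$ by $L_f$. Joining centers to vertices cuts each face into three tiles $(P_a,m_{ab},P_b,L_f)$. Step (C) records all of them except the one corresponding to the conclusion, which we mark.

Its boundary is homotopic to that of the marked triangle. If it had infinite order in homology, then some integer cocycle $u$ on the complement of this triangle would be nonzero on it. The multiplicative cocycle $2^u$ would then violate the excision property \cite[Definition~4.3]{PS} required of the proof. So we get a tiling of the same space, and steps (M) and (C) record the conclusion.
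\end{example}

\begin{proposition}\label{p-absolute}
The quadrature theorem is absolute in the sense of \textup{\cite[Definition~1.3]{KL}}.
\end{proposition}

\begin{proof}
In that definition, points are unimodular vectors over a commutative ring, collinear triples have determinant zero, and nondegenerate triples have invertible determinant. Encode the line at infinity by two points $I,J$. Declare the triples $A_iA_jA_k$, and the triples $IJX$ for all proper points $X$, to be nondegenerate. In the basis $I,J,A_1$, the proper points can be scaled to the form $(x,y,1)$, and the improper ones have the form $(u,0)$ with $u$ unimodular.

If $u$ is unimodular and $\det(v,u)=0$, then $v$ is a multiple of $u$. Hence the two vectors in each slide are multiples of one vector, and so are the two vectors in each deletion. The proof of Example~\ref{ex-quad} thus gives $\det(C_2-B_{n-1},A_n-A_1)=0$. The improper point of $A_1A_n$ is a multiple of the unimodular vector $(A_n-A_1,0)$, so it is collinear with $B_{n-1}$ and $C_2$.
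\end{proof}

\section{Noncommutative geometry}\label{sec-nc}

\subsection{Lifts}

Fix a complex subspace $W\subset\Omega^2$ and put $N:=\Omega^2/W$. We denote a $2$-form and its class in $N$ by the same symbol. On $R=R_W:=\CC\oplus N$ consider two products:
\[
(a+\alpha)\cdot(b+\beta):=ab+a\beta+b\alpha,\qquad
(a+\alpha)*(b+\beta):=ab+a\beta+b\alpha+da\wedge db .
\]
The first one is commutative and will serve only to compute areas. Unless stated otherwise, $R$ is equipped with the second one. We call $a$ the \emph{residue} of $a+\alpha$.

\begin{lemma}[Linear algebra over $R$]\label{l-ring}
The product $*$ makes $R$ an associative ring with unit.
\begin{enumerate}
\item[\textup{(a)}] An element, or a square matrix, with invertible residue is invertible.
\item[\textup{(b)}] If $x,y\in R$ have residues $a,b\ne0$, then $x*y*x^{-1}*y^{-1}=1+2\dlog a\wedge\dlog b$.
\item[\textup{(c)}] Take $q$ columns in $R^{d+1}$ with independent residues, and the left module of rows annihilating them. Any $d+1-q$ of its elements with independent residues form a basis.
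\end{enumerate}
\end{lemma}

The proof is in Appendix~\ref{sec-app}.

\begin{definition}[Lift]
A \emph{lift} of a configuration to $R$ replaces its rows $P$ and columns $L$ by rows $\tilde P$ and columns $\tilde L$ over $R$ with residues $P$ and $L$. We require that $\pr{\tilde P,\tilde L}:=\sum_r\tilde P_r*\tilde L_r$ vanishes for each recorded incidence, and that \eqref{eq-tile} holds in $R$ for each recorded tile.
\end{definition}

Rotating or reversing a tile conjugates or inverts the product \eqref{eq-tile}, so the last condition makes sense. Write $\tilde P=P+P'$ and $\tilde L=L+L'$, where $P',L'$ have entries in $N$. If $P\in L$, then
\begin{equation}\label{eq-linear}
\pr{\tilde P,\tilde L}=\pr{P',L}+\pr{P,L'}+\pr{dP\wedge dL},\qquad\text{where }\pr{dP\wedge dL}:=\sum_r dP_r\wedge dL_r .
\end{equation}

\subsection{The form of an incidence theorem}

Fix an instance of a ruler theorem. To each incidence attach the linear function $\lambda_{PL}:=\pr{P',L}+\pr{P,L'}$, the differential of its equation. The functions attached to the hypotheses are linearly independent. Indeed, in a nontrivial relation, the latest member involved would be paired only with its specified predecessors, and these are independent.

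So near the instance, the hypotheses define a manifold whose tangent space is the common kernel of these functions. The conclusion holds on this manifold. Hence there is a unique relation
\begin{equation}\label{eq-stress}
\sum s_{PL}\,\lambda_{PL}=0,\qquad s_{P_0L_0}=1,
\end{equation}
where the sum runs over the hypotheses and the conclusion. In rigidity theory, $s$ is called a stress. By Cramer's rule, $s_{PL}$ is a rational function of $t$ over $\QQ$, regular at each admissible~$t$.

\begin{definition}[Form of an instance]
The \emph{form} of the instance is
\[
\omega:=\sum s_{PL}\,\pr{dP\wedge dL}\in\Omega^2 .
\]
\end{definition}

\begin{lemma}[Defect lemma]\label{l-defect}
For each $W$, the instance with its hypotheses recorded has a lift to $R_W$. For every such lift, $\pr{\tilde P_0,\tilde L_0}=\omega$ in $\Omega^2/W$.
\end{lemma}

\begin{proof}
By \eqref{eq-linear}, the hypotheses form a linear system for $P',L'$ with independent left sides, so it has a solution. Summing \eqref{eq-linear} with the weights $s_{PL}$ and using \eqref{eq-stress} gives the second assertion.
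\end{proof}

Thus $\CC\omega$ is the smallest subspace $W$ for which the hypotheses and the conclusion lift together. Lifts can be multiplied by units and transformed by invertible matrices over $R$. Hence $\CC\omega$ does not depend on the choice of homogeneous coordinates and is projectively invariant. It is also unchanged if the same incidences are arranged into a ruler theorem with another conclusion. So our lower bounds cannot be avoided by proving such a converse instead.

\subsection{Master Theorem}

Given a tiling, assign $\pr{A,l}$ to each edge directed from a point $A$ to a hyperplane $l$, and $\pr{A,l}^{-1}$ to the opposite edge. The ordered product along a loop is its \emph{holonomy}. Choose a relation \eqref{eq-genus} with the least $g$, and let $a_i,b_i\in\CC^*$ be the holonomies of $\alpha_i,\beta_i$. We call
\begin{equation}\label{eq-eta}
\eta:=\sum_{i=1}^g\dlog a_i\wedge\dlog b_i
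\end{equation}
the \emph{form of the tiling}. It is closed. For a surface, \eqref{eq-eta} is the familiar symplectic form on the space of flat $\CC^*$-connections; cf.\ \cite{Goldman}.

\begin{theorem}[Master Theorem for forms]\label{th-master}
If an instance of a ruler theorem has a derivation, then its form is a complex linear combination of the forms of the tilings used.
\end{theorem}

\begin{proof}
Let $W$ be the span of the forms of the tilings. Lift the hypotheses to $R=R_W$ by Lemma~\ref{l-defect}, and pad the lift with zeroes if the space is enlarged. We show that the lift extends through every step. Then it satisfies the conclusion, and Lemma~\ref{l-defect} gives $\omega\in W$.

Step (A). By \eqref{eq-linear}, the new incidences form a linear system for the corrections $P',L'$ of the new members. Its left sides are independent, so it has a solution.

Step (I). By Lemma~\ref{l-ring}(c), the row $\tilde P$ is a left linear combination of $\tilde P_1,\dots,\tilde P_r$. Hence $\pr{\tilde P,\tilde L}=0$.

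Step (C). The points $A$ and $Q$ are distinct, because only $Q$ lies on $l$. By Lemma~\ref{l-ring}(c), $\tilde B=x*\tilde A+y*\tilde Q$ for some $x,y\in R$. Then $\pr{\tilde B,\tilde l}=x*\pr{\tilde A,\tilde l}$. So $x$ is a unit, and the product \eqref{eq-tile} equals
\[
x^{-1}*\pr{\tilde B,\tilde m}*\pr{\tilde A,\tilde m}^{-1}
=1+x^{-1}*y*\pr{\tilde Q,\tilde m}*\pr{\tilde A,\tilde m}^{-1}.
\]
This is $1$ if $\pr{\tilde Q,\tilde m}=0$. The converse holds if $A\ne B$, since then $y$ is a unit. The dual steps are checked by interchanging left and right. For a tile with a repeated member, \eqref{eq-tile} is an identity.

Step (M). Consider the holonomy defined by the lifted pairings. It is trivial around each unmarked face, so it gives a homomorphism from $\pi_1(\Sigma^\circ)$ to the group of units of $R$. The marked tile is coherent over $\CC$, so the holonomy of $\gamma$ is $1+\nu$ with $\nu\in N$. Since $N*N=0$, relation \eqref{eq-genus} and Lemma~\ref{l-ring}(b) give
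\begin{equation}\label{eq-holonomy}
1+r\nu=\prod_{i=1}^g(1+2\dlog a_i\wedge\dlog b_i)=1+2\eta .
\end{equation}
As $\eta\in W$, we get $\nu=0$.
\end{proof}

The coefficients in Theorem~\ref{th-master} usually have nonzero differentials, so $\omega$ need not be closed. The following two numbers do not depend on these coefficients.

\begin{definition}[Length and width]
Let $\omega\in\Omega^2$. Its \emph{length} is the least $g$ such that $\omega$ is a sum of $g$ terms $\theta\wedge\theta'$ with $\theta,\theta'\in\Omega^1$. Its \emph{width} is the least $k$ such that, for every $h\in\CC$, the form $d(h\omega)$ is a sum of $k$ terms $\theta\wedge\beta$ with $\theta\in\Omega^1$ and $\beta\in\Omega^2$.
\end{definition}

\begin{corollary}\label{cor-bounds}
Every derivation of an instance with the form $\omega$ has total genus at least $\len\omega$ and uses at least $\wid\omega$ tilings of positive genus.
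\end{corollary}

\begin{proof}
Length and width are subadditive and do not increase under multiplication by a complex number. The form \eqref{eq-eta} has length at most $g$ and vanishes for $g=0$. Its width is at most $1$, because $d(h\eta)=dh\wedge\eta$. Now apply Theorem~\ref{th-master}.
\end{proof}

\begin{remark}[Ceva triangles]
The proofs in \cite{RG} also contain triangles $ABC$ whose edge points are the feet of cevians through a point $O$ off the sides. Theorem~\ref{th-master} remains true if these are allowed as unmarked faces, with the edges labeled as in Example~\ref{ex-triangles}. Indeed, write $\tilde O=x*\tilde A+y*\tilde B+z*\tilde C$. By Lemma~\ref{l-ring}(c), the lifted foot on $AB$ is $x*\tilde A+y*\tilde B$ up to a unit. So the holonomy along this side is $-x^{-1}*y$, and the holonomy around the triangle is $-1$. Thus \eqref{eq-holonomy} holds up to sign, and the residues show that the sign is plus.
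\end{remark}

\section{Real and complex geometry}\label{sec-geom}

\subsection{The genus of a theorem}

\begin{example}[Theorem generated by a surface]\label{ex-surface}
Take a triangulated closed connected orientable surface of genus $g$, with a marked face and a marked edge of this face. Consider the incidence theorem of Example~\ref{ex-triangles} in which all the objects $P_a$, $P_{ab}$, $L_{ab}$, $L_f$ have different names.
\end{example}

This is a ruler theorem. The dual graph stays connected when the marked edge is removed, because one can walk around an endpoint of this edge. Choose a spanning tree of the remaining graph, rooted at the marked face. Choose the points $P_a$ freely, draw the lines $L_{ab}$, and choose $P_{ab}\in L_{ab}$ freely for the edges outside the tree. Now go from the leaves to the root. In each face $f$, draw $L_f$ through the two edge points already constructed, and intersect it with the third side. In the root, draw $L_f$ through the points of the two unmarked edges.

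\begin{proof}[Proof of Theorem~\ref{th-genus}]
Assume $g\ge1$. For proper points, let $U(ab)$ be the ratio of the vectors $P_a-P_{ab}$ and $P_b-P_{ab}$. By Menelaus's theorem, every $\CC^*$-valued cocycle $U$ that omits the value $1$ comes from an instance with the points $P_a$ in general position; cf.\ \cite[Proposition~4.8]{PS}. Every cohomology class contains such a cocycle. Hence the generic instance is nondegenerate, and the periods $a_1,b_1,\dots,a_g,b_g$ of $U$ along the standard generators define a dominant rational map on the parameter space. So for a generic instance they are algebraically independent.

Form the tiling of Example~\ref{ex-triangles}. The holonomy along the path $P_a,m_{ab},P_b$ equals $U(ab)$ if the points are written as $(x,y,1)$. Thus the standard generators give the form $\eta=\sum_i\dlog a_i\wedge\dlog b_i$.

Take $W=\CC\omega$. By Lemma~\ref{l-defect}, the hypotheses and the conclusion lift together. By steps (A) and (C) in the proof of Theorem~\ref{th-master}, the lift extends to the lines $m_{ab}$ and satisfies \eqref{eq-tile} for all tiles, including the marked one. Equation \eqref{eq-holonomy}, which is valid for any $W$, now gives $\eta\in\CC\omega$. The $g$-th exterior power of $\eta$ is nonzero, so $\len\omega\ge g$. It remains to apply Corollary~\ref{cor-bounds}.
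\end{proof}

\subsection{The number of tilings}

To estimate the width, we use the following notion. For an alternating $3$-form $\Theta$ on a finite-dimensional complex space $V$, its \emph{slice rank} $\sr\Theta$ is the least codimension of a subspace on which $\Theta$ vanishes identically. Writing $\Theta$ in a basis adapted to the subspace, we see that $\sr\Theta\le k$ if and only if $\Theta$ is a sum of $k$ terms $\theta\wedge\beta$. In particular,
\begin{equation}\label{eq-width}
\wid\omega\ge\sr\bigl(d(h\omega)|_V\bigr)
\end{equation}
for each $h\in\CC$ and each finite-dimensional space $V$ of linear functionals on $\Omega^1$.

\begin{lemma}[Slice rank]\label{l-slice}
Let $\Theta$ be a $3$-form and $\beta$ be a $2$-form on $V$, and let $\theta_0,\theta_1,\theta_2$ be linear coordinates on $\CC^3$. Then on $V\oplus\CC^3$ we have
\[
\sr\bigl(\Theta+\theta_0\wedge(\beta+\theta_1\wedge\theta_2)\bigr)\ge\sr\Theta+1 .
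\]
In particular, a direct sum of $k$ nonzero $3$-forms on three-dimensional spaces has slice rank at least $k$.
\end{lemma}

The proof is in Appendix~\ref{sec-app}.

We also need affine coordinates for lifts. Suppose that the line at infinity $(0,0,1)^{\mathrm T}$ is a member of a planar configuration. Applying a matrix over $R$ with identity residue, we may assume that its lift is $(0,0,1)^{\mathrm T}$. Scale the lifts of proper points to the form $(\tilde X,1)$ with $\tilde X\in R^2$. The points recorded at infinity have lifts $(\tilde u,0)$. Lemma~\ref{l-ring}(c) gives the following rule.
\begin{itemize}
\item[(P)] If proper points $X,Y$ and a point $(u,0)$ are recorded on a line, then $\tilde Y-\tilde X\in R*\tilde u$. If proper points $X,Y,Z$ with $X\ne Y$ are recorded on a line, then $\tilde Z-\tilde X\in R*(\tilde Y-\tilde X)$.
\end{itemize}

\begin{example}[Pappus chain]\label{ex-chain}
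Let lines $m_1,\dots,m_k$ cross a line $l$ at points $O_1,\dots,O_k$, and let $Z_0\in l$. For each $j$, choose three directions. Project $Z_{j-1}$ back and forth between $l$ and $m_j$ six times, using these directions in the order $1,2,3,1,2,3$, and call the result $Z_j$. Then any line drawn through $Z_0$ passes through $Z_k$.
\end{example}

\begin{proposition}\label{p-chain}
A generic instance of Example~\ref{ex-chain} has a derivation with $k$ tori, and has no derivation with fewer than $k$ tilings of positive genus.
\end{proposition}

\begin{proof}
Join $Z_{j-1}$ to its fifth projection. By the torus proof of Pappus' theorem \cite[Example~1.2]{PS}, this line has the third direction. By (I), the point $Z_{j-1}$ lies on the sixth projecting line. By (I) again, $Z_j$ lies on every line recorded through $Z_{j-1}$. Doing this for all $j$ gives the required derivation.

Now lift the hypotheses with $W=0$, together with the points $O_j$ and the improper points of $l$ and $m_j$. Fix $j$. Let $\tilde e,\tilde e'$ be the lifted direction vectors of $l,m_j$. Up to units, the three directions are $\tilde e-\mu_r*\tilde e'$ for some units $\mu_1,\mu_2,\mu_3$. By (P), the projection in direction $r$ takes $\tilde O_j+z*\tilde e$ to $\tilde O_j+z*\mu_r*\tilde e'$. So the six projections multiply $z$ on the right by
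\[
\mu_1*\mu_2^{-1}*\mu_3*\mu_1^{-1}*\mu_2*\mu_3^{-1}.
\]
This is the commutator of $\mu_1*\mu_2^{-1}$ and $\mu_3*\mu_1^{-1}$. Let $a_j,b_j$ be the residues of these two elements, and write $Z_0-O_j=z_je$. By Lemma~\ref{l-ring}(b), $\tilde Z_j-\tilde Z_{j-1}=2z_j(\dlog a_j\wedge\dlog b_j)\,e$. By Lemma~\ref{l-defect}, the form of the instance is a nonzero multiple of
\begin{equation}\label{eq-chain}
\sum_{j=1}^kz_j\dlog a_j\wedge\dlog b_j .
\end{equation}
For a generic instance and a generic scaling of $e$, the $3k$ numbers $z_j,a_j,b_j$ are algebraically independent. The differential of \eqref{eq-chain} is then a direct sum of $k$ volume forms. Apply Lemma~\ref{l-slice}, inequality \eqref{eq-width}, and Corollary~\ref{cor-bounds}.
\end{proof}

\begin{remark}[All forms occur]
Starting from a projective frame and free points with coordinates $t_1,\dots,t_m$ on an axis, von Staudt's constructions produce every point with coordinates in $\QQ(t_1,\dots,t_m)$. So the numbers $z_j,a_j,b_j$ in \eqref{eq-chain} can be made arbitrary nonzero rational functions of $t$. Thus, up to a factor, every rational $2$-form over $\QQ$ is the form of a ruler theorem, whereas one tiling yields only the forms \eqref{eq-eta}.
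\end{remark}

\subsection{Untilable theorems}

We turn to a generic instance of Example~\ref{ex-quad}. Choose affine coordinates $A_i=(x_i,y_i)$ so that
\[
A_1=(0,y_1),\qquad A_2=(0,1),\qquad A_{n-1}=(1,0),\qquad A_n=(x_n,0).
\]
The remaining $2n-6$ coordinates are algebraically independent. Put
\begin{gather*}
S_i:=\sum_{j=1}^{i-1}(x_{j+1}y_j-x_jy_{j+1}),\qquad S:=S_n,\\
p_i:=S_i-x_iy_{i+1},\qquad q_i:=S-S_{i+1}-x_iy_{i+1}.
\end{gather*}
These numbers do not involve $y_1$ or $x_n$, and $p_{n-1}=q_1=S$. Induction along the construction gives
\begin{equation}\label{eq-BC}
B_{i-1}=\Bigl(0,\frac{S_i}{x_i}\Bigr)\quad(3\le i\le n),\qquad
C_{i+1}=\Bigl(\frac{S-S_i}{y_i},0\Bigr)\quad(1\le i\le n-2).
\end{equation}
Finally, denote
\[
\psi(p;a,b):=\dlog(a/b)\wedge dp-2p\dlog a\wedge\dlog b,
\quad\text{so that}\quad d\psi=-2\,dp\wedge\dlog a\wedge\dlog b .
\]
This form is odd in $p$, is antisymmetric in $a,b$, and does not depend on the signs of $a,b$.

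\begin{lemma}[Form of the quadrature theorem]\label{l-quad}
The form $\omega$ of the instance is a nonzero multiple of
\begin{equation}\label{eq-quad}
\frac{\omega_0}{S}-2\dlog\frac{y_1}{S}\wedge\dlog\frac{x_n}{S},
\qquad\text{where}\quad
\omega_0:=\sum_{i=3}^{n-2}\psi(p_i;x_i,x_{i+1})+\sum_{i=2}^{n-3}\psi(q_i;y_i,y_{i+1}).
\end{equation}
\end{lemma}

\begin{proof}
Take $W=\CC\omega$ and lift the hypotheses together with the conclusion. We repeat the area proof for the lifted points, computing determinants with the \emph{commutative} product on $R$. Formulas \eqref{eq-area} remain valid, but a slide now changes the area.

Indeed, let $\tilde v=\tilde\tau*\tilde u$ in $R^2$, with residues $v=\tau u$. Then $\tilde v_r=\tilde\tau\cdot\tilde u_r+d\tau\wedge du_r$, hence
\begin{equation}\label{eq-slide}
\det(\tilde v,\tilde u)=d\tau\wedge(u_2\,du_1-u_1\,du_2).
\end{equation}
This vanishes if $u$ is parallel to a coordinate axis. If $p:=v_1u_2=v_2u_1$ is nonzero, it equals $p\dlog\tau\wedge\dlog(u_1/u_2)$. Substituting $\tau=v_1/u_1$, $u_2=p/v_1$, or else $\tau=v_2/u_2$, $u_1=p/v_2$, we get
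\[
\det(\tilde v,\tilde u)=\psi(p;u_1,v_1)=\psi(p;v_2,u_2).
\]

By (P), formula \eqref{eq-slide} applies to all slides and deletions. Since the conclusion is lifted, it also applies to the slide of $B_{n-1}$ to $C_2$ in the triangle $A_1B_{n-1}A_n$. The deletions take place on the coordinate axes and contribute nothing. By \eqref{eq-BC}, the slides contribute as follows.
\[
\begin{array}{l|c|c|c}
\text{slide}&u&p&\text{change of the doubled area}\\\hline
A_i\to B_i,\quad 3\le i\le n-1&A_{i+1}-B_{i-1}&p_i&-\psi(p_i;x_i,x_{i+1})\\
B_{n-1}\to C_2&A_n-A_1&-S&-\psi(S;x_n,S/y_1)\\
A_{i+1}\to C_{i+1},\quad 1\le i\le n-3&C_{i+2}-A_i&-q_i&\psi(q_i;y_i,y_{i+1})
\end{array}
\]
The first two rows together turn the polygon into the triangle $A_1C_2A_n$, and so does the third row. The total changes are therefore equal in $\Omega^2/W$. This means that
\[
\omega_0+\psi(S;1,x_n)+\psi(S;y_1,1)+\psi(S;x_n,S/y_1)\in\CC\omega .
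\]
The last three terms add up to
\[
2\dlog(y_1/x_n)\wedge dS-2S\dlog y_1\wedge\dlog x_n=-2S\dlog(y_1/S)\wedge\dlog(x_n/S).
\]
So the form \eqref{eq-quad} lies in $\CC\omega$. It is nonzero, because $\omega_0$ does not involve $dy_1$ or $dx_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th-quad}]
By Proposition~\ref{p-absolute} and Corollary~\ref{cor-bounds}, it remains to show that the form \eqref{eq-quad} has width at least $\lfloor n/3\rfloor$.

Put $\beta:=\omega_0/S$. This form depends only on the coordinates of $A_3,\dots,A_{n-2}$. Let $T$ be the span of the partial derivatives with respect to them. Choose $h$ so that these coordinates and the three numbers $h$, $y_1/S$, $x_n/S$ are algebraically independent, and use them all as variables. The differential of $h$ times \eqref{eq-quad} is
\[
h\,d\beta+dh\wedge\bigl(\beta-2\dlog(y_1/S)\wedge\dlog(x_n/S)\bigr).
\]
By \eqref{eq-width} and Lemma~\ref{l-slice}, $\wid\omega\ge1+\sr(d\beta|_V)$ for every subspace $V\subset T$. Thus we need a subspace with $\sr(d\beta|_V)\ge\lfloor n/3\rfloor-1$. For $n\le5$ there is nothing to prove.

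\medskip
Case 1: $n=6$. Let $V$ be given by $dy_3=0$, with the coordinates $a=x_3$, $b=y_4$, $c=x_4y_3$. Then
\[
S=a+b+c-ab,\qquad p_3=a-ab,\qquad p_4=p_3+c,\qquad q_3=b-ab .
\]
On $V$, the term of $\omega_0$ containing $q_2$ vanishes, and the other three give
\[
\omega_0=-2\,da\wedge db-2(1-b)\,da\wedge\dlog c .
\]
Put $\sigma:=-2\,da\wedge db\wedge\dlog c$. Then $d\omega_0=\sigma$ and
\[
dS\wedge\omega_0=\bigl(c-(1-a)(1-b)\bigr)\sigma=(S-1)\sigma .
\]
Hence $d\beta|_V=\sigma/S^2\ne0$, as required.

\medskip
Case 2: $n\ge7$. Put $k:=\lfloor n/3\rfloor-1$. For $i=3,6,\dots,3k$, let $T_i\subset T$ be the four-dimensional space that moves only $A_i$ and $A_{i+1}$. Note that $i\le n-3$. Let $V_i\subset T_i$ be the kernel of $dS$, and put $V:=\bigoplus V_i$. On $V$ we have $d\beta=d\omega_0/S$. Writing $\xi_j:=\dlog x_j$ and $\zeta_j:=\dlog y_j$, we have
\[
d\omega_0=-2\sum_{j=3}^{n-2}dp_j\wedge\xi_j\wedge\xi_{j+1}-2\sum_{j=2}^{n-3}dq_j\wedge\zeta_j\wedge\zeta_{j+1}.
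\]
Only the terms with $j\in\{3,6,\dots,3k\}$ survive on $V$, because otherwise $A_j$ or $A_{j+1}$ does not move. For such $j$ and for $i\ne j$, each of $dp_j$ and $dq_j$ restricts on $T_i$ either to $0$ or to $dS$. So both vanish on $V_i$. Hence $d\omega_0|_V$ is the direct sum of the forms $d\omega_0|_{V_i}$.

Let us check that each summand is nonzero. Put $e_j:=x_jy_{j+1}$ and $f_j:=x_{j+1}y_j$. On $T_i$,
\begin{align*}
\tfrac12\,d\omega_0&=\xi_i\wedge\xi_{i+1}\wedge(e_{i-1}\zeta_i+e_i\zeta_{i+1})+(e_i\xi_i+e_{i+1}\xi_{i+1})\wedge\zeta_i\wedge\zeta_{i+1},\\
dS&=(f_{i-1}-e_i)\xi_i+(f_i-e_{i+1})\xi_{i+1}+(f_i-e_{i-1})\zeta_i+(f_{i+1}-e_i)\zeta_{i+1}.
\end{align*}
Their exterior product is $\xi_i\wedge\xi_{i+1}\wedge\zeta_i\wedge\zeta_{i+1}$ multiplied by
\[
e_{i-1}f_{i+1}-e_{i+1}f_{i-1}=x_{i-1}x_{i+2}\,y_iy_{i+1}-x_ix_{i+1}\,y_{i-1}y_{i+2}.
\]
The first monomial vanishes only for $i=3$, and the second only for $i=n-3$. These cannot both happen when $n\ge7$. The monomials cannot cancel, since only the second involves $x_i$. Thus $d\omega_0\wedge dS\ne0$ on $T_i$, which means that $V_i$ is three-dimensional and $d\omega_0|_{V_i}\ne0$. By Lemma~\ref{l-slice}, $\sr(d\beta|_V)\ge k$.
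\end{proof}

\subsection{Degenerate cases}

A theorem derived in general position holds in all its instances by continuity, even in those where the tilings degenerate. Pappus' theorem for three concurrent lines is an example. One might hope to obtain the quadrature theorem in this way from a more general theorem with one tiling. To rule this out, add the following step to Definition~\ref{def-derivation}.
\begin{itemize}
\item[(S)] \emph{Special case.} Take a ruler theorem whose generic instances have already been derived with at most $k$ tilings of positive genus and total genus at most $g$. If some members form an arbitrary instance of it, with the hypotheses recorded, then record its conclusion. This step counts as $k$ tilings of total genus $g$.
\end{itemize}
The earlier derivations may themselves use (S), to any finite depth.

\begin{proposition}\label{p-special}
Corollary~\ref{cor-bounds} remains true when steps \textup{(S)} are allowed. Hence so do Theorems~\ref{th-quad} and~\ref{th-genus} and Proposition~\ref{p-chain}.
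\end{proposition}

\begin{proof}
Use induction on the depth. Consider a ruler theorem used in a step (S). The forms of its instances are obtained by substituting the parameter $t$ into one rational $2$-form $\omega'$ on $\CC^m$. This form is defined over $\QQ$ and is regular at all admissible $t$.

Let $\Theta(t,h)$ be the value at $(t,h)$ of the rational $3$-form $d(h\omega')$ on $\CC^{m+1}$. If $t_1,\dots,t_m,h$ are algebraically independent, then $\sr\Theta(t,h)\le k$ by the inductive hypothesis and \eqref{eq-width}. Such points are dense. The condition $\sr\Theta\le k$ is closed, because Grassmannians are compact. So it holds for all admissible $t$ and all $h$. Write $\Theta(t,h)$ as a sum of $k$ terms $\theta\wedge\beta$ and substitute the differentials $dt_i,dh\in\Omega^1$. We see that the form of every instance has width at most $k$. Likewise it has length at most $g$, since having rank at most $2g$ is a closed condition on $2$-forms.

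In the proof of Theorem~\ref{th-master}, add to $W$ the forms of the instances used in steps (S). By Lemma~\ref{l-defect}, the lift satisfies their conclusions. So again $\omega\in W$, and subadditivity gives both bounds.
\end{proof}

In particular, one application of Pappus' theorem, as a ruler theorem, costs one torus, and Desargues' theorem costs nothing. So the theorem of Example~\ref{ex-surface} cannot be derived from fewer than $g$ applications of Pappus' theorem and any number of applications of Desargues' theorem.

\begin{problem}
Find the exact number of tilings needed for the quadrature theorem.
\end{problem}

\begin{problem}
Is there an algorithm deciding whether the generic instances of a given ruler theorem have a derivation with at most one tiling of positive genus?
\end{problem}

\appendix
\section{Auxiliary results from algebra}\label{sec-app}

\begin{proof}[Proof of Lemma~\ref{l-ring}]
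The product $*$ is biadditive, and $1$ is its unit because $d1=0$. An element of $R$ acts on $N$ from either side as its residue. So it suffices to check associativity for $a,b,c\in\CC$. Both $(a*b)*c$ and $a*(b*c)$ equal
\[
abc+a\,db\wedge dc+b\,da\wedge dc+c\,da\wedge db .
\]

(a) Taking residues is a ring homomorphism onto $\CC$ whose kernel $N$ has square zero. If $M$ and $M'$ have mutually inverse residues, then $M*M'$ and $M'*M$ have the form $1+E$ with $E*E=0$. Both are invertible, hence so is $M$.

(b) We have $x*y=y*x+2\,da\wedge db$. Multiply this on the right by $(y*x)^{-1}$.

(c) By (a), the given columns are the first $q$ columns of an invertible matrix. Right multiplication by this matrix identifies the module with $R^{d+1-q}$. The given rows become the rows of a square matrix with invertible residue. Apply (a) again.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l-slice}]
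Denote the form on $V\oplus\CC^3$ by $\Theta'$, and let $v_0,v_1,v_2$ be the basis of $\CC^3$ dual to $\theta_0,\theta_1,\theta_2$. Suppose that $\Theta'$ vanishes on a subspace $U$. Let $U'$ be the projection of $U\cap\ker\theta_0$ to $V$. Then $\Theta$ vanishes on $U'$.

We have $\dim U'\ge\dim U-3$. Equality would require that $v_1,v_2\in U$ and that $\theta_0(u)\ne0$ for some $u\in U$. But then $\Theta'(u,v_1,v_2)=\theta_0(u)\ne0$, a contradiction. Hence $\dim U'\ge\dim U-2$, so the codimension of $U'$ in $V$ is smaller than that of $U$ in $V\oplus\CC^3$. This proves the inequality. The last assertion follows by induction with $\beta=0$.
\end{proof}

\end{document}
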